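# Beyond the bordism invariants of the Johnson filtration: the spin kernel, twisted traces, and torsion

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let Σ = Σ_{g,1} with g ≥ 3. Let F = π₁Σ, with lower central series F_k, and let H = F/F₂. Following Heap [He], let J(k) be the group of mapping classes acting trivially on F/F_k. Thus 𝓘 = J(2) is the Torelli group and 𝓚 = J(3) is the Johnson kernel.

For f ∈ J(k), let M_f be the open book with monodromy f. Given a spin structure σ on Σ, the bordism classes of M_f define homomorphisms
$$\sigma_k:J(k)\to\Omega_3(F/F_k),\qquad \eta_{\sigma,k}:J(k)\to\Omega_3^{spin}(F/F_k).$$
Heap proves that σ_k is Morita's homomorphism and has kernel J(2k−1). The part of H₁(J(k)) that it misses is therefore
$$B_k=J(2k-1)/[J(k),J(k)].$$
He asks for the kernel of η_{σ,k}, and whether η_{σ,k} detects all of H₁(J(k)) [He, Problems 6.3–6.6].

**Previous results.**

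- Johnson computed B₂ [J].
- B₃ has rank 1 for g ≥ 6, detected by Morita's core of the Casson invariant. This is due to Dimca–Hain–Papadima [DHP] and Morita–Sakasai–Suzuki [MSS], and to Faes–Massuyeau [FM] for bordered surfaces.
- H₁(𝓚) has torsion [NSS1, FM]. The lower bound of [FM] for its 2-rank is at most cubic in g.
- H₁(J(k)) is finitely generated for large g [EH, CEP]. For k ≥ 4, the only infinite quotient of B_k that I know in the literature comes from the Casson core. I know of no earlier example of odd torsion in any H₁(J(k)). For torsion in the related graded Lie rings, see [NSS2, FMS].

Below, sl is the Sato–Levine map recalled in §2.

**Theorem A.** Let g ≥ 3 and let σ be any spin structure.

1. For k ≥ 3, ker η_{σ,k} = {f ∈ J(2k−1) : sl(τ_{2k−1}f) = 0}.
2. The kernel of η_{σ,2} consists of the f ∈ 𝓚 whose Birman–Craggs–Johnson polynomial is constant. It contains [𝓘,𝓘] with index 2.
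3. For every k ≥ 2, ker η_{σ,k} is a proper subgroup of J(2k−1).

Part 2 corrects [He, Theorem 6.2]. Differences of Birman–Craggs homomorphisms are detected by η_{σ,2}, but no individual one factors through it. In the proof given there, the class α depends on the mapping class.

**Theorem B.** Let k ≥ 4 and m = k−1, and let φ be Euler's function. The homomorphism Θ_k from J(k) to a rational vector space defined in (5.4) has the following properties.

1. For g ≥ 5, Θ_k has infinite image on ker η_{σ,k}.
2. As g → ∞, both B_k and Θ_k(B_k) have rank
$$c_k(2g)^{2k-2}+O(g^{2k-3}).$$
The constant c_k, defined in §5, satisfies c_k ≥ φ(m)/(4m²), with equality when m is prime.

So the pattern of k = 2, 3 fails for all k ≥ 4. The bordism invariants miss a part of the abelianization whose rank grows like g^{2k−2}, and Θ_k recovers it to leading order.

**Theorem C.** Let p be 2, 3, or any sufficiently large prime. The torsion subgroup of H₁(J(p+1);ℤ) has p-rank at least
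$$(2g)^{2p}/(2p)!-O(g^{2p-1}).$$
For g ≥ 12, the torsion subgroup of H₁(𝓚;ℤ) has 2-rank at least $16\binom g4-1$.

## 2. Notation and quoted results

Let L ⊂ T be the free Lie ring and the tensor algebra on H. A *letter* is an element of a fixed symplectic basis x₁, x₁\*, …, x_g, x_g\*.

The bar denotes the anti-automorphism of T with x̄ = −x for x ∈ H. On T_n put ρ(Wx) = xW and N = 1 + ρ + ⋯ + ρ^{n−1}. Thus [T,T]_n = (1−ρ)T_n, a direct summand of T_n.

The pairing ⟨u,v⟩ = N(uv) on L is symmetric and invariant. A *tree* is an element ⟨x,u⟩ with x a letter and u a Lie monomial. A *tripod* is a tree with three leaves. By invariance, a tree with two chosen leaves a, b can be written ⟨a, ad_W b⟩ with W ∈ T.

Let D_n be the group of ρ-invariant elements of H⊗L_{n+1}, and let D′_n be the subgroup spanned by trees. We regard x⊗u as the derivation h ↦ (x·h)u. The bracket of two trees is then the sum of all gluings of a leaf of one to a leaf of the other, weighted by intersection numbers. Put 𝔥_n = D_n⊗ℚ = D′_n⊗ℚ, and let 𝔪 ⊂ 𝔥 be the Lie subalgebra generated by 𝔥₁.

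**(F1)** [J, Mo] The Johnson homomorphisms τ_{n+1}: J(n+1) → D_n are equivariant, have kernel J(n+2), and take commutators to brackets. The map τ₂ is onto and identifies H₁(𝓘;ℚ) with 𝔥₁.

**(F2)** [Ha] The image of τ_{n+1} spans 𝔪_n.

**(F3)** [Le, CST] There is an isomorphism sl: D_{2k−2}/D′_{2k−2} → L_k/2 with sl(½⟨u,u⟩) = u.

**(F4)** [EH] For k ≥ 3 and g ≥ 8k−12, the group 𝓘/[J(k),J(k)] is finitely generated and nilpotent.

**(F5)** [KRW, Theorem B] Let 𝔱_n = (γ_n𝓘/γ_{n+1}𝓘)⊗ℚ. For g ≥ 3n, the kernel of 𝔱_n → 𝔪_n is a trivial Sp-module.

**(F6)** [J, Mo] The group 𝓚 is generated by twists t_c, where c bounds a subsurface S. If a_i, b_i is a symplectic basis of H₁(S) and u_S = Σ[a_i,b_i], then τ₃(t_c) = ±½⟨u_S,u_S⟩. The Birman–Craggs–Johnson map satisfies bc(t_c)(q) = Arf(q|_S). It identifies 𝓚/[𝓘,𝓘] with the Boolean polynomials of degree ≤ 2 on the set of quadratic forms q.

## 3. The spin kernel

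Put Γ = F/F_k, so that H₂(Γ) = L_k. Let f ∈ J(2k−1) and M = M_f. By Heap's theorem, M bounds a connected oriented 4-manifold W over Γ.

Let c ∈ H²(W;L_k) be the pullback of the class of the extension F/F_{k+1} → Γ. Its restriction to M vanishes. Choose a relative lift Σ c̃_i u_i, where (u_i) is a basis of L_k, and put Q_{ij} = (c̃_i ∪ c̃_j)[W,M]. These integers do not depend on the lift.

The next formula is an analogue of Cochran's description of Milnor invariants as linking numbers.

**Lemma 3.1.** $2\tau_{2k-1}(f)=\pm\sum_{i,j}Q_{ij}\langle u_i,u_j\rangle$.

*Proof.* Embed F/F_j in the simply connected Lie group with Lie algebra (L/L_{≥j})⊗ℝ by sending the generators to exponentials. We get a flat bundle over W for j = k, and a flat lift over M for j = 2k−1. The structure groups and the kernel of the projection between them are contractible. The bundles therefore have compatible trivializations.

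Extend the additional components of the connection arbitrarily from M to W. This gives a form A = A₁ + ⋯ + A_{2k−2}, graded by word length. Its curvature K = dA + A∧A satisfies
$$K_j=0\ \ (j<k),\qquad K_j|_M=0\ \ (j<2k-1).$$

Up to sign, K_k represents c, and A₁ represents the canonical class a ∈ H¹(W;H). Likewise K_{2k−1}|_M represents the obstruction o to lifting π₁M → F/F_{2k−1} to F/F_{2k}. Morita's identity d²τ̃ = τ, in the bordism form of [He, §5], says that (a∪o)[M] = ±τ_{2k−1}(f).

Let 𝓔 multiply each word by its length. Since dK = K∧A − A∧K and N kills graded commutators,
$$d\,N(\mathcal EA\wedge K)=N(\mathcal EK\wedge K).$$
Stokes' theorem in length 2k gives
$$k\int_W N(K_k\wedge K_k)=N\int_M A_1\wedge K_{2k-1}=\pm2k\,\tau_{2k-1}(f).$$
The left side is kΣQ_{ij}⟨u_i,u_j⟩. ∎

Let Y ⊂ W be a closed surface dual to the relative class w₂(W,σ), chosen so that σ extends over W∖Y but not across Y. By Lemma 3.1 and the Wu formula,
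$$\operatorname{sl}(\tau_{2k-1}f)=\sum_i Q_{ii}u_i=[Y]\in H_2(\Gamma;\mathbb Z/2).\tag{3.1}$$

For α ∈ H¹(Γ;ℤ), let ω_α(f) be the image of η_{σ,k}(f) in Ω₃^{spin}(S¹) = ℤ/2.

**Lemma 3.2.** For f ∈ J(2k−1), η_{σ,k}(f) = 0 if and only if sl(τ_{2k−1}f) = 0 and ω_α(f) = 0 for all α.

*Proof.* If η_{σ,k}(f) = 0, take Y = ∅ in (3.1).

Conversely, M is spin bordant over Γ to the normal circle bundle of Y, with nonbounding spin structure on the fibres. So η_{σ,k}(f) lies in the second step of the Atiyah–Hirzebruch filtration, and its class in E^∞_{2,1} is represented by [Y]. If (3.1) vanishes, then η_{σ,k}(f) comes from the 1-skeleton, a wedge of 2g circles. The maps ω_α detect Ω₃^{spin} of this wedge. ∎

*Proof of Theorem A(1) and A(2).* Let q be the quadratic form of σ, and let t_c and S be as in (F6). The manifold M_{t_c} is obtained from #S¹×S² by ±1-surgery on c, so its Rochlin invariant is 8 Arf(q|_S). Changing a spin structure by an integral class α changes the Rochlin invariant by 8 times the Arf invariant of a dual surface [KT, §4]. Hence, on 𝓚,
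$$\omega_\alpha(f)=\operatorname{bc}(f)(q+\alpha)-\operatorname{bc}(f)(q).\tag{3.2}$$
In particular ω_α(t_c) = q(v), where v = Σ(α(b_i)a_i − α(a_i)b_i).

Choose an integral bilinear form ℓ with ℓ(h,h) ≡ q(h) mod 2. Define λ: T₄ → ℤ by
$$\lambda(wxyz)=(\ell(w,y)+\ell(y,w))\,\alpha(x)\alpha(z).$$
Each of the four rotations of u_S u_S has value 2ℓ(v,v). So λ(τ₃t_c) = ±4ℓ(v,v), and therefore λτ₃ ≡ 4ω_α mod 8 on 𝓚. Thus ω_α vanishes on J(4). Lemma 3.2 and Heap's theorem now give A(1).

For f ∈ 𝓚, the quadratic part of bc(f) equals sl(τ₃f), since both are u_S on t_c. Lemma 3.2 and (3.2) then show that η_{σ,2}(f) = 0 exactly when bc(f) is constant. The index statement follows from (F6). ∎

## 4. Proof of Theorem A(3)

Put m = k−1. We construct β ∈ J(2k−1) with sl(τ_{2k−1}β) ≠ 0. For k = 3 such elements appear in [FM]. Our construction is suggested by the symmetric trees of [CST], and works for all k in genus 3.

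**The element.** Take a round disc with a central hole z and two holes x₁, x₂ in its right half. Add holes x₁′, x₂′, the images of x₁, x₂ under the rotation ι by π. Join x_i to x_i′ by a tube, and call the resulting surface Σ₀. Extend ι to an involution of Σ₀ exchanging the ends of each tube.

Join the two boundary circles of Σ₀ by a band, and add handles to obtain Σ. Half twists in collars extend ι to a mapping class of Σ.

Let b₀ be the twist about a curve in the right half-disc enclosing x₁ and x₂. Let b₁ move the hole z once around x₁ without rotating it. Put
$$P=[b_0,[b_0,\dots,[b_0,b_1]]],\qquad P'=\iota P\iota^{-1},\qquad \beta=[P,P'],$$
where b₀ occurs m−1 times. Then ιβι⁻¹ = β⁻¹.

**Step 1: β ∈ J(2m+1).** For a pure braid, write λ_h for the leading term of the longitude of the hole h. Write ∂ for the derivation h ↦ [λ_h,h] of the free Lie ring on the holes. The commutator of two braids has longitudes with leading terms
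$$\pm\partial\lambda'_h\pm\partial'\lambda_h\pm[\lambda_h,\lambda'_h].$$

By induction, λ_z(P) = ±u with $u=\operatorname{ad}_{x_1+x_2}^{m-1}x_1$. Also the λ_{x_i}(P) are linear in z, and λ_{x_i′}(P) = 0. Hence λ_z(β) = ±[u(x),u(x′)], and all other λ_h(β) are linear in z.

These longitudes have length 2m. So β ∈ J(2m) and τ_{2m}β = ±Σ_h h⊗λ_h(β), where now x_i′ = −x_i in H. This tensor is cyclically invariant and linear in z. Its part beginning with z is ±z⊗[u,u] = 0. It therefore vanishes.

**Step 2: the next term.** Put d = τ_{2m+1}β. Since β is supported in Σ₀, the tensor d involves only H₁(Σ₀). Write d = Σd_j according to degree in z.

Cap the hole z by a disc with marked centre. Let ξ_i be lassos around x_i in the right half-disc, based at the centre. Then P becomes the point push along a word w in ξ₁, ξ₂ with leading term ±u. Also β becomes the push along a commutator of w and ιw.

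We have ιξ_i = γ_i ξ_i⁻¹ γ_i⁻¹, where γ_i is an embedded loop through the centre and the i-th tube which ι reverses. Let y_i ∈ H₁(Σ₀) be the class of γ_i pushed to one side of z. Its image under ι passes on the other side. Thus
$$\iota z=z,\qquad \iota x_i=-x_i,\qquad \iota y_i=-y_i+\epsilon_i z\quad(\epsilon_i=\pm1).$$
We compute degrees in z using the basis z, x_i, y_i.

Let δ be the derivation x_i ↦ [y_i,x_i]. Then ιw = w^{±1}κ, where κ has leading term ±δu plus an element of L_{m+1}(x₁,x₂). So the pushing loop has leading term
$$v=\pm[u,\delta u]+v',\qquad v'\in L_{2m+1}(x_1,x_2).$$

Modulo z, the class β fixes π₁Σ₀ and multiplies an arc ending at the hole z by the pushing loop. Hence d₀ = 0 and, by cyclic invariance, d₁ = ±⟨z,v⟩.

Let ν be the derivation with νy_i = ε_i z and νx_i = νz = 0. The part of the equation ιd = −d of degree two in z reads d₂ + νd₁ = −d₂. Therefore
$$d_2=\pm\tfrac12\langle[z,u],\nu\delta u\rangle .$$
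Since νδu ≡ [z,u] mod 2, we get sl(d₂) = [z,u] ≠ 0. The subgroup D′ is graded by degree in z, so sl(d) ≠ 0. Lemma 3.2 finishes the proof. ∎

## 5. Twisted traces

From now on m = k−1 ≥ 2.

### The contraction

For u ∈ T of positive degree, write u = Σ_x (∂_x u)x, summing over letters. For a derivation d, put X(d)_{xy} = ∂_y(dx) and tr d = Σ_x X(d)_{xx} ∈ T. This is the contraction underlying the traces of Morita [Mo] and Enomoto–Satoh [ES]. The chain rule gives
$$\operatorname{tr}[d,d']=d(\operatorname{tr}d')-d'(\operatorname{tr}d)+\sum_{x,y}[X(d')_{xy},X(d)_{yx}].\tag{5.1}$$

The trace of a tree is the sum of (a·b)(W − W̄) over unordered pairs of leaves a, b, where the tree is written ⟨a, ad_W b⟩. So the bar acts by −1 on tr 𝔥. Induction with (5.1) gives tr 𝔪_n ⊂ [T,T]⊗ℚ for n ≥ 2.

Reserve three dual pairs a_i, a_i\*, with a_i\*·a_j = δ_{ij}. Let V be spanned by other letters, no two of them dual. For W ∈ T(V), put e_{ij}(W) = ⟨a_i, ad_W a_j\*⟩. The gluing rule gives
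$$[e_{ij}(P),e_{rs}(Q)]=\delta_{jr}e_{is}(PQ)-\delta_{si}e_{rj}(QP),\qquad \operatorname{tr}e_{ij}(W)=-\delta_{ij}(W-\bar W).\tag{5.2}$$

For i ≠ j and W a nonempty word, e_{ij}(W) is therefore an iterated bracket of tripods. Applying (F1) to the elements [e₁₂(x), e₂₁(W)], we obtain
$$c-\bar c\in\operatorname{tr}\tau_{2k-1}(J(2k-1))\quad\text{for all }c\in(1-\rho)T_{2m}(V).\tag{5.3}$$

### The homomorphism

Let I be the augmentation ideal of ℚ[Γ]. For f ∈ J(k), the Fox Jacobian of f over ℚ[Γ] is 1 + X_f, where X_f has entries in I^m. Define
$$\Theta_k(f)=\operatorname{Tr}\big(X_f-\tfrac12X_f^2\big)\in I^m/\big([I^m,I^m]+I^{2m+1}\big).\tag{5.4}$$
Here [I^m,I^m] is the linear span of the commutators.

The group J(k) acts trivially on Γ, so the Jacobian is anti-multiplicative. The defect in the additivity of (5.4) is then half the trace of a commutator of matrices over I^m, which is zero in the target. So Θ_k is a homomorphism.

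The logarithmic determinant of the Magnus representation is a familiar tool [Mo, MS]. The difference here is that we divide only by [I^m,I^m].

Let (L_k) be the two-sided ideal of T generated by L_k, and put
$$Z=[T_m,T_m]+(L_k)_{2m}\subset T_{2m}.$$
By Quillen's theorem, gr ℚ[Γ] = (T/(L_k))⊗ℚ. So the restriction of Θ_k to J(2k−1) is tr∘τ_{2k−1}, with values in (T_{2m}/Z)⊗ℚ.

We have [T_m,T_m] = (1−ρ^m)T_{2m}. Moreover (L_k)_{2m} is spanned by the elements ρ^j(ℓw) with ℓ ∈ L_k, w ∈ T_{m−1} and 0 ≤ j < m. Hence Z is ρ-stable, and R := [T_m,T_m] + (1−ρ)Z is spanned by the elements
$$[P,Q]\ \ (P,Q\in T_m),\qquad w_1\ell w_2-\ell w_2w_1\ \ (\ell\in L_k).\tag{5.5}$$

Put Λ(H) = (1−ρ)T_{2m}/R. Since ρ acts semisimply over ℚ,
$$\Lambda(H)\otimes\mathbb Q=(1-\rho)(T_{2m}/Z)\otimes\mathbb Q.$$
Let E(H) be the (−1)-eigenspace of the bar on this space.

If d, d′ ∈ 𝔪_m ∩ D_m, then tr d and tr d′ lie in [T,T]. Hence tr[d,d′] ∈ R by (5.1) and (5.5). By (F2), tr∘τ_{2k−1} therefore induces a homomorphism
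$$B_k\to\Lambda(H).\tag{5.6}$$
Rationally this is Θ_k, and it takes values in E(H).

Let Λ⁰ and E⁰ be the parts of Λ and E that are multilinear in 2m fixed letters. Define
$$c_k=\dim E^0/(2m)!.$$

**Lemma 5.1.** For a primitive m-th root of unity ζ, the ζ-eigenspace of ρ on (T_{2m}/Z)⊗ℂ is naturally isomorphic to S²(L_m)⊗ℂ.

*Proof.* Work over ℂ. Let 𝔫 = L/L_{>m} and U = U(𝔫) = T/(L_k). Let 𝔫 act on U by
$$u\cdot W=uW-\zeta^jWu\qquad(u\in L_j).$$
Since 𝔫 is generated in degree one, the eigenspace is isomorphic to the degree 2m part of the coinvariants.

The central subspace L_m acts trivially. Consider the map
$$U(\mathfrak n/L_m)\otimes S(L_m)\to U,\qquad a\otimes c\mapsto a\cdot c.$$
It sends an ordered monomial u₁⋯u_r ⊗ c to $\prod_i(1-\zeta^{\deg u_i})\,u_1\cdots u_r\,c$, plus terms of lower Poincaré–Birkhoff–Witt (PBW) degree. The coefficient is nonzero, so the map is an isomorphism of modules. The coinvariants are therefore S(L_m). ∎

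The bar exchanges the eigenspaces of ζ and ζ⁻¹, and these are distinct when m ≥ 3. So E⊗ℂ contains φ(m)/2 copies of S²(L_m)⊗ℂ, and nothing else if m is an odd prime. The multilinear part of S²(L_m) has rank (2m)!/(2m²). This proves the assertions about c_k.

*Proof of Theorem B(1).* For g ≥ 5 we can take V of rank 2 in (5.3). Then Θ_k(J(2k−1)) spans a space containing E(V), which is nonzero because L_m(V) ≠ 0. By Theorem A, ker η_{σ,k} has finite index in J(2k−1). ∎

Let 𝒮 be the collection of sets of 2m letters containing no dual pair. Then
$$|\mathcal S|=2^{2m}\binom g{2m}=\frac{(2g)^{2m}}{(2m)!}+O(g^{2m-1}).$$
For g ≥ 2m+3, apply (5.3) to the span of each set in 𝒮. This gives
$$\operatorname{rank}B_k\ \ge\ \operatorname{rank}\Theta_k(B_k)\ \ge\ |\mathcal S|\dim E^0,\tag{5.7}$$
which is the lower bound in Theorem B(2).

## 6. The upper bound

Fix k ≥ 4, take g large, and work over ℚ. Only degrees n ≤ 4m+1 will be used.

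The *norm* of a weight Σn_iε_i of Sp is Σ|n_i|. For a module 𝒱, let 𝒱^{≥s} be the submodule generated by the weight vectors of norm at least s. The irreducible module V_λ has weights of norm at most |λ|, and ε₁ + ⋯ + ε_{|λ|} is one of them. So 𝒱^{≥s} is the sum of the constituents with |λ| ≥ s.

If 𝒱 is a subquotient of a fixed tensor power of H and 𝒱^{≥s} = 0, then dim 𝒱 = O(g^{s−1}).

Write top_n = 𝔥_n^{≥n+2}. It is generated by trees whose leaves are distinct and pairwise non-dual, hence by elements e₁₃(W). Since e₁₃(PQ) = [e₁₂(P), e₂₃(Q)],
$$\mathrm{top}_{i+j}\subset[\mathrm{top}_i,\mathrm{top}_j]\subset\mathfrak m\qquad(i,j\ge1).\tag{6.1}$$

The element e₂₂(W) − e₁₁(W) is the image of e₁₂(W) under e₂₁(1) ∈ 𝔰𝔭, so it lies in top. Therefore
$$e_{11}([P,Q])\equiv[e_{12}(P),e_{21}(Q)]\pmod{\mathrm{top}}.\tag{6.2}$$

**Lemma 6.1.** If 𝒱 is the kernel of tr: 𝔪_{2m} → E(H), then 𝒱^{≥2m} ⊂ [𝔪_m,𝔪_m].

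*Proof.* By (6.1) and parity, it suffices to treat d ∈ 𝒱 of weight ε₁ + ⋯ + ε_{2m}, modulo top_{2m}. Note that tr vanishes on top_{2m}, by weights. Put a = a₁.

The element d is a combination of trees with leaves x₁, …, x_{2m}, c, c\*, where c may be one of the x_i. Suppose c ≠ a. Replacing the leaf c\* by a\* gives an element of top_{2m}. Apply to it the root vector a\* ↦ c\*, c ↦ ±a. The result is the original tree plus a combination of trees with leaves x₁, …, x_{2m}, a, a\*. Hence d ≡ e₁₁(W) with W multilinear.

Next, e₁₁(W + W̄) is the image of ⟨a, ad_W a⟩ ∈ top_{2m} under the root vector a ↦ a\*. So we may assume W̄ = −W. Then tr d = −2W, and hence W ∈ R⊗ℚ.

It remains to treat the multilinear generators (5.5). The first kind is covered by (6.2). For the second kind, choose a new letter y. By (6.2), e₁₁(w₁yw₂ − yw₂w₁) lies in 𝔪_m. Its bracket with ⟨y\*,ℓ⟩ ∈ top_m is ±e₁₁(w₁ℓw₂ − ℓw₂w₁). ∎

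**Lemma 6.2.** For n ≥ 2 and s ≤ n, we have $\mathfrak m_n^{\ge s}\subset[\mathfrak m_1,\mathfrak m_{n-1}^{\ge s+1}]$.

*Proof.* Denote the right side by 𝒫. It contains top_n by (6.1).

*Reduction to distinct letters.* We claim that (H^{⊗3n})^{≥s} is generated by words of norm at least s with no repeated letter.

Suppose x is repeated in a word w. Replace one occurrence by y, where neither y nor y\* occurs in w, and call the result w′. Its norm is at least that of w. The root vector y ↦ x, x\* ↦ ±y\* sends w′ to w plus words of the same weight as w. These words, and w′, have more distinct letters than w. Descending induction on the number of distinct letters proves the claim.

So 𝔪_n^{≥s} is generated by *generic brackets*: brackets [v_n,[…,[v₂,v₁]]] of tripods with 3n distinct letters, at least s of which are free. Here a letter is *free* if its dual does not occur. The norm of a generic bracket is its number of free letters.

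*The outer tripod.* Let X = [v,G] be a nonzero generic bracket. Some letter of v has its dual in G. If v has at most one free letter, then G has more free letters than X, and so X ∈ 𝒫.

Otherwise v = ±⟨y\*,[x,x′]⟩ with x, x′ free. Then X is obtained from G, up to sign, by substituting [x,x′] for the free letter y.

Repeat this step. We find that ±X is obtained from a generic bracket X₀ by substituting Lie monomials in the free letters of X for the free letters of X₀. Here X₀ is a single tripod, or its outer tripod has at most one free letter. These substitutions commute with gluing. There are four cases.

1. *X₀ = [v₀,G₀], and v₀ has no free letter.* Then X = ±[v₀,G₁], where G₁ is G₀ after substitution. The element G₁ is again a generic bracket, so X ∈ 𝒫 as above.

2. *X₀ = [v₀,G₀], and v₀ = ±⟨a,[y,b]⟩ with only y free.* Then X is a combination of elements [⟨a, ad_W b⟩, G₁], where W = y₁⋯y_r is a word in free letters. Using new letters c_i, the tree ⟨a, ad_W b⟩ is, up to sign, the iterated bracket of the tripods
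$$(a,y_1,c_1^*),\ (c_1,y_2,c_2^*),\ \dots,\ (c_{r-1},y_r,b).$$
By the Jacobi identity, X is a combination of generic brackets whose outer tripod is one of these. They have the same free letters as X, and the outer tripod has exactly one. So X ∈ 𝒫.

3. *X₀ is a tripod with three free letters.* Then X ∈ top_n.

4. *X₀ = ±⟨a,[y,a\*]⟩.* After renaming letters, X = ±e₁₁(u) with u ∈ L_n. Since n ≥ 2, u is a sum of elements [x,W]. By (6.2), X ∈ [𝔪₁, top_{n−1}] + top_n ⊂ 𝒫. ∎

*Proof of Theorem B(2).* Put 𝒬 = 𝔪/[𝔪_{≥m},𝔪_{≥m}]. By Lemma 6.1,
$$\dim\mathcal Q_{2m}\le\dim E(H)+O(g^{2m-1})=c_k(2g)^{2m}+O(g^{2m-1}).$$

By (6.1), $\mathcal Q_{2m}^{\ge2m+2}=0$. Lemma 6.2 then gives $\mathcal Q_{2m+j}^{\ge 2m+2-j}=0$ for 1 ≤ j ≤ 2m+1. Norms in degree n are congruent to n mod 2. So every constituent of 𝒬_{2m+j} has |λ| ≤ 2m−j. Hence dim 𝒬_{2m+j} = O(g^{2m−1}) for these j, and 𝒬_{4m+1} = 0.

Let G = 𝓘/[J(k),J(k)], which is finitely generated and nilpotent by (F4). Its rational graded Lie algebra is a quotient of 𝔱/[𝔱_{≥m},𝔱_{≥m}].

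By (F5), the kernel of 𝔱_n → 𝔪_n has dimension at most dim (H^{⊗3n})^{Sp}. This is bounded in g, and is zero for odd n. So the graded Lie algebra of G vanishes in degree 4m+1, and hence in all higher degrees. The Hirsch length of G is therefore at most
$$\sum_{n<2m}\dim\mathfrak m_n+\dim\mathcal Q_{2m}+O(g^{2m-1}).$$
By (F2), the first sum is the Hirsch length of G/B_k = 𝓘/J(2k−1). Thus rank B_k ≤ c_k(2g)^{2m} + O(g^{2m−1}). Together with (5.7), this proves the theorem. ∎

## 7. Proof of Theorem C

For a finitely generated abelian group B, the p-rank of its torsion subgroup is dim(B⊗𝔽_p) − rank B. We apply this to B_{p+1} ⊂ H₁(J(p+1)), so m = p.

### The prime 2

Fix a set in 𝒮, say {x₁,…,x₄}. Define χ: T₄ → ℤ/4 as follows. On a word multilinear in these letters, χ is the position of x₁. On all other words, χ is zero. For multilinear words w we have χ(ρw) = χ(w) + 1.

We claim that χ(tr[d,d′]) = 0 for all d, d′ ∈ D₂.

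The traces of d and d′ are anti-invariant under the bar, so they lie in L₂. The first two terms of (5.1) therefore lie in L₄. The multilinear part of L₄ is spanned by the elements [a,[b,[c,x₁]]], and on these χ equals 4 − 3·3 + 3·2 − 1 = 0.

The last term of (5.1) is anti-invariant under both ρ² and the bar. These generate a group of order four that acts freely on multilinear words. So the multilinear part of that term is an integral combination of elements (1−ρ²)(w − w̄). On these χ equals 2 − 2 = 0. This proves the claim.

Thus χ∘tr∘τ₅ is defined on B₃. For c = [x₁, x₂x₃x₄] we have χ(c − c̄) = 2. By (5.3), the image of the resulting map B₃ → (ℤ/4)^𝒮 contains (2ℤ/4)^𝒮. Hence
$$\dim(B_3\otimes\mathbb F_2)\ge|\mathcal S|=16\binom g4.$$
For g ≥ 12, the group B₃ is finitely generated by (F4) and has rank 1 [FM]. This proves the case p = 2.

### Odd primes

Localize Λ⁰ at p, and split it as Λ⁺ ⊕ Λ⁻ under the bar. By (5.3) and (5.6), B_{p+1}⊗ℤ_{(p)} surjects onto (Λ⁻)^𝒮. By Theorem B,
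$$\operatorname{rank}B_{p+1}=|\mathcal S|\operatorname{rank}\Lambda^-+O(g^{2p-1}).$$
It therefore suffices to prove that **Λ⁻ has nonzero torsion**. Suppose that it has none.

Let T⁰ and Z⁰ be the multilinear parts of T_{2p} and Z. Multiplication by 1−ρ gives an isomorphism
$$T^0/\big((1+\rho+\dots+\rho^{p-1})T^0+Z^0\big)\cong\Lambda^0.\tag{7.1}$$
So Λ⁰ is a ℤ[ζ]-module, with ρ acting as ζ = e^{2πi/p}. By Lemma 5.1 its rank is r = (2p)!/(2p²).

Let C be the multilinear part of T/([T,T] + (L_{p+1})) in degree 2p. Then (7.1) gives Λ⁰/(1−ρ) = C⊗𝔽_p. The bar on Λ⁰ induces minus the bar on C⊗𝔽_p, because
$$\overline{(1-\rho)W}=-(1-\rho)\rho^{-1}\bar W.$$

By assumption the torsion of Λ⁰ lies in Λ⁺, so it maps into (C⊗𝔽_p)⁻. The quotient
$$C'=\Lambda^0/(\text{torsion}+(1-\rho)\Lambda^0)$$
has dimension r over 𝔽_p, and (C⊗𝔽_p)⁺ injects into it. Using the bar induced from C, we obtain
$$\dim(C\otimes\mathbb Q)^++\dim C'^-\le r.\tag{7.2}$$

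We now estimate the first term, working over ℚ. PBW symmetrization identifies T/[T,T] with the sum of the coinvariant spaces S^j(L)_L, and the bar acts on the j-th summand by (−1)^j.

Let s(n,i) be the number of permutations of n objects with i cycles. This is the dimension of the multilinear part of S^i(L) in degree n.

The multilinear part of S^{i+1}(L)_L in degree n has dimension s(n−1,i). Indeed, modulo the adjoint action, the factor containing the last letter can be reduced to that letter alone. This gives the upper bound s(n−1,i). Equality holds because both sides sum over i to (n−1)!.

The ideal (L_{p+1}) corresponds to L_{>p}·S(L). Modulo the adjoint action it is spanned by L_{p+1}·S(L). Hence
$$\dim(C\otimes\mathbb Q)^+\ \ge\ \sum_{i\ \mathrm{odd}}\max\Big\{0,\ s(2p-1,i)-\binom{2p}{p+1}p!\,s(p-1,i)\Big\}.\tag{7.3}$$

**Large p.** Uniformly for 1 ≤ i = O(log n), one has [Hw]
$$\frac{s(n,i)}{n!}\sim\frac{(\log n)^{i-1}}{n\,(i-1)!\ \Gamma\big(1+\frac{i-1}{\log n}\big)},$$
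where Γ now denotes the gamma function. Choose an odd i = κ log p + O(1), with κ = 5/2.

In (7.3), the ratio of the subtracted term to s(2p−1,i) tends to 2^{2−κ} < 1. Moreover
$$s(2p-1,i)/r=p^{\kappa(1-\log\kappa)+o(1)}\to\infty,$$
because κ < e. This contradicts (7.2).

**The case p = 3.** Here r = 40, and (7.3) gives the lower bound s(5,3) + s(5,5) = 36. We show that dim C′⁻ ≥ 10, which contradicts (7.2).

For 2 ≤ b < c ≤ 6 and a multilinear word w, let o_{bc}(w) = ±1 record the cyclic order of x₁, x_b, x_c in w. Let i be the position of x₁ in the subword on these three letters. Let j be the position of a fixed remaining letter in the complementary subword. Put
$$\psi(w)=o_{bc}(w)\,\zeta^{i+j}.$$

Rotating w rotates exactly one of the two subwords, so ψ(ρw) = ζψ(w).

The map sending w to its pair of subwords is an algebra map T → T⊗T. It kills every Lie monomial involving both triples. So ψ kills the multilinear part of (L₄).

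By (7.1), ψ therefore defines a ℤ[ζ]-linear map Λ⁰ → ℤ[ζ]. Its reduction modulo 1−ζ is o_{bc}, which is thus a functional on C′. This functional changes sign under the bar.

The ten functionals o_{bc} are independent over 𝔽₃. Indeed, in a word beginning with x₁, exchanging adjacent letters x_b and x_c changes only o_{bc}. Hence dim C′⁻ ≥ 10. ∎
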